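\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}{Definition}

\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Sym}{Sym}

\title{Hitchin connections on Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We address the question of whether Hitchin's flat connection exists on families of projective manifolds other than abelian varieties and moduli spaces of bundles on curves.
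We construct an explicit flat heat operator on a class of Hessenberg varieties attached to symmetric pairs, for every non-critical line bundle.
The class includes the intersections of two quadrics and three complete families of Fano manifolds of Picard rank $1$, of dimensions $9$, $15$ and $27$.
For the latter we obtain, at every positive level, a representation with infinite image of the pure Artin group of type $E_6$, $E_7$ or $E_8$.
For intersections of two quadrics of any dimension at least $2$ we prove that the connection is unitary, the metric being given by a convergent integral.
\end{abstract}

\tableofcontents

\section{Introduction}

The K\"ahler quantisation of a polarised manifold $(X,L)$ is the space $H^0(X,L)$.
When $X$ moves in a family, one would like to identify these spaces by means of a projectively flat connection.
For abelian varieties this is achieved by the heat equation satisfied by theta functions, which Welters interpreted in terms of deformation theory~\cite{Wel83}.
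Hitchin~\cite{Hit90}, and independently Axelrod, Della Pietra and Witten~\cite{ADPW91}, found a connection of the same kind for the moduli spaces of bundles on a curve.
In both cases the covariant derivative is a heat operator, of first order along the base and of second order along the fibres.

The mechanism makes no reference to curves.
It was formulated for general families of projective manifolds by van Geemen and de Jong~\cite{vGdJ98}, and for general symplectic manifolds by Andersen~\cite{And12}, with further developments in~\cite{AGL12,AG14}.
However, it requires the deformations of $X$ to be induced by holomorphic symmetric $2$-tensors, which is very restrictive.
It has been applied to moduli spaces of parabolic bundles~\cite{SS95,BMW23}.
To the best of our knowledge, all compact examples with moduli known so far derive from abelian varieties or from bundles on curves, and so lead to representations of symplectic groups or of mapping class groups.
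It is then natural to ask whether there are any others.

The purpose of this work is to answer this question affirmatively, in the sense of~\cite{vGdJ98}, with a construction attached to a root system instead of a surface.
Let $\fr g=\fr k\oplus\fr p$ be a complex symmetric pair of one of the two kinds described in Section~\ref{sec:setting}, and let $\T$ be the set of regular elements in a Cartan subspace $\fr a\subset\fr p$.
This is the complement of the root hyperplanes, so $\pi_1(\T)$ is a pure Artin group.
Every proper parabolic subgroup $P$ of the group $K$ of $\fr k$ determines a family of smooth Hessenberg varieties $X_a\subset K/P$, for $a\in\T$.
Every character $\lambda$ of $P$ determines a line bundle $L_\lambda$ on them, and a number $\kappa(\lambda)$, defined in~\eqref{eq:kappa}, which plays the role of the shifted level.
Our first result is the following.

\begin{Theorem}
\label{thm:connection}
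If $\kappa=\kappa(\lambda)\neq0$, the line bundle $L_\lambda$ on the family $(X_a)_{a\in\T}$ carries a flat heat operator.
For $b\in\fr a$ it is induced by
\begin{equation}
\label{eq:heat}
D_b=\partial_b-\frac1\kappa\sum_j\frac{\alpha_j(b)}{\alpha_j(a)}\,z_j^2\,,
\end{equation}
where the elements $z_j\in\fr k$ and the roots $\alpha_j$ are those of Section~\ref{sec:setting}.
In particular, the spaces $H^0(X_a,L_\lambda)$ form a vector bundle over $\T$ with a flat Hitchin connection.
\end{Theorem}

Acting on a finite-dimensional $\fr k$-module, the expression~\eqref{eq:heat} is known.
For $\fr p\cong\fr k$ it is the Casimir connection of De Concini, of Millson and Toledano Laredo~\cite{MTL05}, and of Felder, Markov, Tarasov and Varchenko~\cite{FMTV00}.
For split pairs it was considered by Bodish and Kalmykov~\cite{BK25}.
Our main observation is that, for one specific value of the coupling constant, it preserves the ideal of $X_a$.
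This is analogous to the resonance by which Feigin, Schechtman and Varchenko single out conformal blocks among the solutions of the Knizhnik-Zamolodchikov equations~\cite{FSV94}.

We next specialise to the split pairs in the table below, where $h$ is the Coxeter number of $\fr g$ and $N\geq6$.
In each case $Z=K/P$ is the closed orbit in $\PP(\fr p)$, with hyperplane bundle $L$, and $X_a$ is a hyperplane section of $Z$.
In the first row $L=\Oo(2)$, so that $X_a$ is an intersection of two quadrics.
\begin{equation}
\label{eq:table}
\begin{array}{c|c|c|c|c|c}
\fr g&\fr k&\fr p&Z&\dim X_a&h\\ \hline
\fr{sl}_N&\fr{so}_N&\Sym^2_0\Cx^N&\text{quadric in }\PP^{N-1}&N-3&N\\
\fr e_6&\fr{sp}_8&\Lambda^4_0\Cx^8&\mathrm{LG}(4,8)&9&12\\
\fr e_7&\fr{sl}_8&\Lambda^4\Cx^8&\mathrm{Gr}(4,8)&15&18\\
\fr e_8&\fr{so}_{16}&\text{half-spin}&\mathrm{OG}(8,16)&27&30
\end{array}
\end{equation}

\begin{Theorem}
\label{thm:fano}
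In each case of~\eqref{eq:table}, $X_a$ is a Fano manifold of Picard rank $1$ with no non-zero holomorphic vector fields, and the Kodaira-Spencer map $\fr a\to H^1(X_a,T_{X_a})$ is surjective.
In the exceptional cases its kernel is $\Cx a$, so the families have $5$, $6$ and $7$ moduli.
For every $k\geq1$, the bundle $H^{(k)}$ with fibres $H^0(X_a,L^k)$ carries a flat Hitchin connection, with $\kappa=(h+4k-4)/2h$.
\end{Theorem}

Unlike that of theta functions, the resulting monodromy is not finite.

\begin{Theorem}
\label{thm:monodromy}
If $h+4k>14$, the projective monodromy representation of $\pi_1(\T)$ on $H^{(k)}$ has infinite image.
In types $E_6$, $E_7$ and $E_8$ this holds for every $k\geq1$.
\end{Theorem}

We then focus on the intersections of two quadrics, for which the symbols of the operators~\eqref{eq:heat} are the symmetric tensors studied by Beauville, Etesse, H\"oring, Liu and Voisin~\cite{BEHLV24}.
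This series is related to curves, being made for even $N$ of moduli spaces of orthogonal bundles on hyperelliptic curves~\cite{Ram81}, but we make no use of this fact.

\begin{Theorem}
\label{thm:unitary}
Let $N\geq5$ and $d\geq1$.
On the family of intersections of two quadrics $X_a\subset\PP^{N-1}$, the Hitchin connection on $H^0(X_a,\Oo(d))$ preserves a positive definite Hermitian metric.
The dual metric is given by the absolutely convergent integral~\eqref{eq:metric}.
\end{Theorem}

Two matters are left open.
We do not prove unitarity in the exceptional cases.
Also, our construction is holomorphic and involves no K\"ahler metric, and we do not show that the $X_a$ carry metrics making them into a rigid family in the stronger, differential-geometric sense of~\cite{And12}.

\subsection*{Plan of the exposition}

Section~\ref{sec:setting} fixes the notation for heat operators and symmetric pairs, and introduces the varieties $X_a$.

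The construction is carried out in Section~\ref{sec:construction}.
We first show that the operators~\eqref{eq:heat} descend to the Hessenberg varieties, and then that they commute, which gives Theorem~\ref{thm:connection}.

In Section~\ref{sec:fano} we study the deformations and the monodromy of the families~\eqref{eq:table}, proving Theorems~\ref{thm:fano} and~\ref{thm:monodromy}.

Section~\ref{sec:quadrics} treats the intersections of two quadrics and contains the proof of Theorem~\ref{thm:unitary}.
It relies on an identity of Schechtman and Varchenko, which we verify in our normalisation in the Appendix.

\section{Heat operators and families of Hessenberg varieties}
\label{sec:setting}

Let $\pi\colon\X\to\T$ be a smooth projective morphism of complex manifolds, and $L$ a line bundle on $\X$.
We use the following notion from~\cite{vGdJ98}.

\begin{Definition}
A heat operator on $L$ assigns to each local holomorphic vector field $V$ on $\T$, in an $\Oo_\T$-linear way, a holomorphic differential operator $D_V$ on $L$ of order at most $2$, such that
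\[
D_V(fs)=V[f]\,s+fD_Vs\qquad\text{for every }f\in\Oo_\T\,.
\]
It is called flat if $[D_V,D_W]=D_{[V,W]}$ for all $V$ and $W$.
\end{Definition}

Locally, $D_V$ is the sum of $V$ and an operator of order at most $2$ along the fibres.
By acting on \v Cech cochains, a heat operator induces a connection on each of the coherent sheaves $R^q\pi_*L$.
These are therefore all locally free, and so their formation commutes with base change.
In particular, $\pi_*L$ is a vector bundle with fibres $H^0(\pi^{-1}(a),L)$.
We call its connection the Hitchin connection; it is flat whenever the heat operator is.

Throughout the paper, $\fr g=\fr k\oplus\fr p$ is the eigenspace decomposition of a complex semisimple Lie algebra under an involution $\theta$, of one of the following kinds.
\begin{itemize}
\item \emph{Split:} $\fr g$ is simple, $\fr k$ is semisimple, and $\fr p$ contains a Cartan subalgebra $\fr a$ of $\fr g$.
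\item \emph{Diagonal:} $\fr g$ is the sum of two copies of a simple Lie algebra, exchanged by $\theta$. Then $\fr p\cong\fr k$, and $\fr a\subset\fr p$ corresponds to a Cartan subalgebra.
\end{itemize}
Let $K$ be the simply connected group with Lie algebra $\fr k$.
The $\fr k$-module $\fr p$ is faithful and irreducible.
We write $\langle\cdot,\cdot\rangle$ for the Killing form of $\fr g$, and $(\cdot,\cdot)$ for the forms it induces on weights.

Let $\Sigma$ be the set of roots of $\fr a$ in $\fr g$, let $H_\alpha\in\fr a$ be the vector dual to $\alpha\in\Sigma$, and put
\[
\T=\{a\in\fr a:\alpha(a)\neq0\text{ for every }\alpha\in\Sigma\}\,.
\]
The centraliser in $\fr g$ of any $a\in\T$ is $\fr m\oplus\fr a$, where $\fr m$ is zero in the split case and a Cartan subalgebra of $\fr k$ in the diagonal one.
The orthogonal complement of $\fr m$ in $\fr k$ has an orthonormal basis of vectors $z_j=E_j+\theta E_j$, with $E_j$ in the root space of a positive root $\alpha_j$.
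Each positive root occurs once in the split case, and twice in the diagonal one.
Setting $y_j=E_j-\theta E_j\in\fr p$, for $b\in\fr a$ one has
\begin{equation}
\label{eq:relations}
[b,z_j]=\alpha_j(b)\,y_j\,,\qquad[z_j,y_j]=-H_{\alpha_j}\,,\qquad\sum_j\alpha_j(b)H_{\alpha_j}=\frac b2\,.
\end{equation}
Indeed, $[z_j,y_j]=-2[E_j,\theta E_j]$ lies in $\fr a$, and its product with $b$ equals $\langle z_j,[y_j,b]\rangle=-\alpha_j(b)$.
The last relation is the definition of the Killing form.

Fix a Borel subgroup of $K$, and let $\beta$ be the highest weight of $\fr p$.
Let $P\subsetneq K$ be a standard parabolic subgroup, with Levi decomposition $\fr l\oplus\fr n$ of its Lie algebra, and let $\rho_{\fr l}$ be the half-sum of the positive roots of $\fr l$.
The subspace
\[
I=\{x\in\fr p:[\fr n,x]=0\}
\]
is an irreducible $\fr l$-module of highest weight $\beta$.
The grading element of $P$ acts on $I$ by its largest eigenvalue on $\fr p$, which is positive since $\fr p$ is faithful and self-dual.
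Hence $I$ consists of nilpotent elements of $\fr g$.

Let $Z=K/P$ and $\I=K\times_PI\subset Z\times\fr p$.
Pairing with $b\in\fr p$ defines a section $\sigma_b$ of $\I^*$.

\begin{Definition}
For $a\in\T$, the Hessenberg variety $X_a\subset Z$ is the zero locus of $\sigma_a$.
We denote by $\X\subset Z\times\T$ the total space of the family.
\end{Definition}

These are instances of the varieties of~\cite{DPS92,GKM06}, and the following fact is standard for them.

\begin{Lemma}
\label{lem:smooth}
For $a\in\T$, the section $\sigma_a$ is transverse to zero.
Hence $\X\to\T$ is smooth, and the ideal of $\X$ is generated by the components of $\sigma_a$.
\end{Lemma}

\begin{proof}
Let $gP\in X_a$ and $a'=g^{-1}a$.
After translating by $g^{-1}$, the derivative of the section in the direction of $z\in\fr k$ is the functional on $I$ given by
\[
x\mapsto\langle a',[z,x]\rangle=\langle[x,a'],z\rangle\,.
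\]
If these functionals do not span $I^*$, then some non-zero $x\in I$ commutes with $a'$.
Then $gx\in\fr p$ centralises $a$, so it belongs to $\fr a$ and is semisimple.
Since it is also nilpotent, this is a contradiction.
\end{proof}

For a character $\lambda$ of $P$, the local sections of $L_\lambda$ and $\I\otimes L_\lambda$ are the local functions $v$ and $w$ on $K$, valued in $\Cx$ and $I$ respectively, such that for $p\in P$
\[
v(gp)=\lambda(p)\,v(g)\,,\qquad w(gp)=\lambda(p)\,p^{-1}w(g)\,.
\]
The group $K$ acts on both by left translation, so $\fr k$ acts by first-order differential operators.
We regard $\sigma_b$ as the morphism $\I\otimes L_\lambda\to L_\lambda$ given by $\sigma_b(w)(g)=\langle b,g\,w(g)\rangle$.
It is equivariant in the pair $(b,w)$, so that
\begin{equation}
\label{eq:leibniz}
z\,\sigma_b(w)=\sigma_{[z,b]}(w)+\sigma_b(zw)\qquad\text{for }z\in\fr k\,.
\end{equation}
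Finally, we set
\begin{equation}
\label{eq:kappa}
\kappa(\lambda)=\frac12+2(\lambda,\beta)-2(\beta,\beta+2\rho_{\fr l})\,.
\end{equation}

\section{The general construction}
\label{sec:construction}

For $a\in\T$ and $b\in\fr a$, consider the element of the enveloping algebra
\[
\Omega_b=\sum_j\frac{\alpha_j(b)}{\alpha_j(a)}\,z_j^2\in U(\fr k)\,.
\]
Then $D_b=\partial_b-\kappa^{-1}\Omega_b$ acts on the local sections over $Z\times\T$ of any homogeneous bundle on $Z$.

\subsection{Descent to the Hessenberg varieties}

The key step is that a certain operator, which is a priori of first order, is actually of order $0$.

\begin{Lemma}
\label{lem:key}
Let $(u_i)$ and $(u^i)$ be dual bases of $\fr k$.
For every $b\in\fr p$ and every local section $w$ of $\I\otimes L_\lambda$ one has
\[
\sum_i\sigma_{[u_i,b]}(u^iw)=\bigl((\lambda,\beta)-(\beta,\beta+2\rho_{\fr l})\bigr)\,\sigma_b(w)\,.
\]
\end{Lemma}

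\begin{proof}
Both sides are independent of the bases and $K$-equivariant in $(b,w)$, so it suffices to compare their values at $1\in K$.
There the left-hand side equals
\[
-\sum_i\bigl\langle b,[u_i,(u^iw)(1)]\bigr\rangle\,.
\]
Choose the bases adapted to $\fr k=\fr n^-\oplus\fr l\oplus\fr n$.
The terms with $u_i\in\fr n$ vanish, because $(u^iw)(1)$ belongs to $I$.
In all the others $u^i$ lies in $\fr l\oplus\fr n$, and the equivariance of $w$ gives
\[
(u^iw)(1)=[u^i,w(1)]-\lambda(u^i)\,w(1)\,.
\]
This is zero for $u^i\in\fr n$, so only the sum over $\fr l$ is left.
The Casimir element $\sum u_iu^i$ of $\fr l$ acts on $I$ by $(\beta,\beta+2\rho_{\fr l})$.
The element $\sum\lambda(u^i)u_i$ is central in $\fr l$, and it acts on $I$ by $(\lambda,\beta)$.
The formula follows.
\end{proof}

\begin{Proposition}
\label{prop:descent}
If $\kappa=\kappa(\lambda)\neq0$, then every local section $w$ of $\I\otimes L_\lambda$ over $Z\times\T$ satisfies
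\[
D_b\bigl(\sigma_a(w)\bigr)=\sigma_a(D_bw)\,.
\]
\end{Proposition}

\begin{proof}
By~\eqref{eq:relations} one has
\[
\frac{\alpha_j(b)}{\alpha_j(a)}[z_j,a]=[z_j,b]\,,\qquad\sum_j[z_j,[z_j,b]]=\sum_j\alpha_j(b)H_{\alpha_j}=\frac b2\,.
\]
Applying~\eqref{eq:leibniz} twice then gives
\[
\Omega_b\,\sigma_a(w)=\sigma_a(\Omega_bw)+2\sum_j\sigma_{[z_j,b]}(z_jw)+\frac12\sigma_b(w)\,.
\]
Since $[\fr m,b]=0$, the sum in the middle is that of Lemma~\ref{lem:key}.
Therefore
\[
\Omega_b\,\sigma_a(w)=\sigma_a(\Omega_bw)+\kappa\,\sigma_b(w)\,.
\]
On the other hand $\partial_b\,\sigma_a(w)=\sigma_a(\partial_bw)+\sigma_b(w)$, and the two extra terms cancel in $D_b$.
\end{proof}

\subsection{Flatness}

The next statement is the flatness of the Casimir connections~\cite{MTL05,BK25}, whose classical counterpart is due to Manakov and to Mishchenko and Fomenko~\cite{MF78}.
We include a proof which covers both kinds of pairs.

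\begin{Proposition}
\label{prop:flat}
For $a\in\T$ and $b,c\in\fr a$ one has $[\Omega_b,\Omega_c]=0$ in $U(\fr k)$.
\end{Proposition}

\begin{proof}
Identify $\fr k$ with its dual, and write $x\in\fr k$ as $x_0+[a,y]$, with $x_0\in\fr m$ and $y$ in the span of the $y_j$.
The symbol of $\Omega_b$ is a quadratic form on $\fr k$, whose gradient at $x$ is $2[b,y]$.
The symbol of degree $3$ of the commutator is the Poisson bracket of the two symbols, so it is a multiple of
\[
\bigl\langle x_0,[[b,y],[c,y]]\bigr\rangle+\bigl\langle[a,y],[[b,y],[c,y]]\bigr\rangle\,.
\]
Decompose $y=\sum_{\alpha\in\Sigma}Y_\alpha$ into root vectors.
The first term becomes
\[
-\sum_\alpha\alpha(b)\alpha(c)\,\langle x_0,[Y_\alpha,Y_{-\alpha}]\rangle\,,
\]
in which the summands for $\alpha$ and $-\alpha$ cancel.
Since $\langle\cdot,[\cdot,\cdot]\rangle$ is alternating, the second one becomes
\[
\frac16\sum_{\gamma_1+\gamma_2+\gamma_3=0}(\gamma_1\wedge\gamma_2\wedge\gamma_3)(a,b,c)\,\langle Y_{\gamma_1},[Y_{\gamma_2},Y_{\gamma_3}]\rangle\,,
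\]
which vanishes because the three roots are linearly dependent.
Thus the commutator has degree at most $2$.

The anti-automorphism of $U(\fr k)$ extending $z\mapsto-z$ acts by $(-1)^n$ on symmetrised elements of degree $n$.
It fixes $\Omega_b$ and $\Omega_c$, so it changes the sign of their commutator, which must then lie in $\fr k$.

It remains to find a group of automorphisms of $\fr k$ which fixes every $\Omega_b$ but no non-zero vector.
In the split case, take the elements of order at most $2$ in the torus $\exp(\operatorname{ad}\fr a)$.
They commute with $\theta$ and multiply each $z_j$ by a sign.
This sign character is non-trivial for every $j$, since roots are primitive in the root lattice.
In the diagonal case, take the group generated by $\exp(\operatorname{ad}\fr m)$ and an involution of $\fr k$ equal to $-1$ on $\fr m$.
It has no fixed vectors, and it acts orthogonally on the plane spanned by the two $z_j$ attached to each root, so it fixes $\Omega_b$.
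\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connection}]
By Lemma~\ref{lem:smooth}, the restriction of $L_\lambda$ to $\X$ is the cokernel of $\sigma_a\colon\I\otimes L_\lambda\to L_\lambda$ on $Z\times\T$.
By Proposition~\ref{prop:descent}, $D_b$ induces an operator on this cokernel.
The bound on the order and the Leibniz rule over $\Oo_\T$ are conditions on commutators with functions, so they are inherited.
Extending $\Oo_\T$-linearly from constant vector fields, we obtain a heat operator.
Its curvature is induced by
\[
[D_b,D_c]=-\frac1\kappa\bigl(\partial_b\Omega_c-\partial_c\Omega_b\bigr)+\frac1{\kappa^2}[\Omega_b,\Omega_c]\,.
\]
The first term vanishes because the forms $\dd\alpha_j/\alpha_j$ are closed, and the second by Proposition~\ref{prop:flat}.
\end{proof}

As a check on~\eqref{eq:kappa}, take the pair $(\fr{sl}_N,\fr{so}_N)$ and let $P$ stabilise an isotropic subspace $U\subset\Cx^N$ of dimension $r$.
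Then $I=\Sym^2U$, and $X_a$ parametrises the subspaces isotropic for two quadratic forms.
For the $k$-th power of the Pl\"ucker bundle one finds $N\kappa=k+N/2-r-1$.
When $N=2g+2$ and $r=g-1$, this is the moduli space of rank $2$ bundles with fixed odd determinant on a hyperelliptic curve~\cite{DR76}, at level $2k$.
Accordingly, $2N\kappa=2k+2$ is the usual shifted level.

\section{Families of Picard rank 1}
\label{sec:fano}

We now consider the pairs in~\eqref{eq:table}, with $P$ the stabiliser of the highest weight line in $\fr p$.
Then $I$ is this line, $L=L_\beta=\I^*$, and $(\beta,\rho_{\fr l})=0$.
As the pairs are split, we index the vectors $z_j$ by the positive roots and write them as $z_\alpha$.

\subsection{Deformations}

\begin{proof}[Proof of Theorem~\ref{thm:fano}]
The anticanonical bundle of $Z$ has weight $\iota\beta$, where $\iota$ equals $(N-2)/2$, $5$, $8$ and $14$ in the four cases.
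Thus $\iota=h/2-1>1$.
By adjunction and the Lefschetz theorem, $X_a$ is Fano of Picard rank $1$.

The Casimir element of $\fr k$, for the Killing form of $\fr g$, acts on $\fr p$ by $1/2$; this is the last relation in~\eqref{eq:relations}.
Since the sum of the positive roots of $\fr k$ is $2\rho_{\fr l}+\iota\beta$, we get $(1+\iota)(\beta,\beta)=1/2$, that is $(\beta,\beta)=1/h$.
Therefore
\[
\kappa(k\beta)=\frac12+\frac{2(k-1)}h=\frac{h+4k-4}{2h}>0\,,
\]
and Theorem~\ref{thm:connection} provides the connection.

For the first row, the remaining assertions are classical.
Small deformations of a complete intersection of dimension at least $3$ are complete intersections~\cite{Ser75}.
A smooth intersection of two quadrics of such dimension has finitely many automorphisms, and its equations can be simultaneously diagonalised, with distinct eigenvalues~\cite{Rei72}.
This can then be done holomorphically in families, so $\T$ induces every small deformation.

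In the exceptional cases $Z$ is Hermitian symmetric, and $T_Z$ is the irreducible homogeneous bundle attached to the highest root $\vartheta$ of $\fr k$.
In terms of fundamental weights, the pair $(\vartheta,\beta)$ is respectively
\[
(2\varpi_1,\varpi_4)\,,\qquad(\varpi_1+\varpi_7,\varpi_4)\,,\qquad(\varpi_2,\varpi_8)\,.
\]
In each case $\vartheta-\beta$ takes the value $-1$ on a simple coroot.
By Bott's theorem~\cite{Bot57}, all the cohomology of $T_Z\otimes L^{-1}$ vanishes, while $H^0(T_Z)=\fr k$ and $H^1(T_Z)=0$.
Hence $T_Z|_{X_a}$ has $H^0=\fr k$ and $H^1=0$, and the normal bundle sequence gives
\[
0\to H^0(X_a,T_{X_a})\to\fr k\to\fr p/\Cx a\to H^1(X_a,T_{X_a})\to0\,.
\]
Up to sign, the middle arrow is $z\mapsto[z,a]$, and the next one is the Kodaira-Spencer map of the family of all hyperplane sections.
By~\eqref{eq:relations}, the middle arrow is injective with cokernel $\fr a/\Cx a$.
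\end{proof}

\subsection{The monodromy}

Let $V_k=H^0(Z,L^k)$.
As $H^1(Z,L^{k-1})=0$, Proposition~\ref{prop:descent} yields an exact sequence of flat bundles on $\T$
\begin{equation}
\label{eq:resolution}
0\to V_{k-1}\times\T\xrightarrow{\ \sigma_a\ }V_k\times\T\to H^{(k)}\to0\,.
\end{equation}
Here the first two terms carry the connection~\eqref{eq:heat}, both with the constant $\kappa=\kappa(k\beta)$.
We shall use this sequence to find a hypergeometric system of rank $2$ inside the local monodromy.

\begin{proof}[Proof of Theorem~\ref{thm:monodromy}]
Let $\Psi\subset\Sigma$ be the subsystem of type $A_2$ generated by two adjacent simple roots.
Let $\fr a_\Psi$ be the span of the $H_\alpha$ for $\alpha\in\Psi$, and $\Pi$ the fundamental group of the complement of the three root lines in $\fr a_\Psi$.
Choose $a_0\in\fr a_\Psi^\perp$ on which no root outside $\Psi$ vanishes.
For small $\varepsilon>0$, the map $b\mapsto a_0+\varepsilon b$ on the unit ball induces a homomorphism $\Pi\to\pi_1(\T)$.

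The $z_\alpha$ with $\alpha\in\Psi^+$ span a subalgebra $\fr k_\Psi\cong\fr{so}_3$.
For a $\fr k_\Psi$-module $V$, denote by $\chi(V)$ the character of the representation of $\Pi$ defined by the connection
\begin{equation}
\label{eq:model}
\dd-\frac1\kappa\sum_{\alpha\in\Psi^+}\frac{\dd\alpha}\alpha\,z_\alpha^2\,.
\end{equation}
If $V$ is a $\fr k$-module, the pull-back of~\eqref{eq:heat} converges to~\eqref{eq:model} as $\varepsilon\to0$.
The character of its monodromy does not depend on $\varepsilon$, so it equals $\chi(V)$.
By~\eqref{eq:resolution}, the character of $\Pi$ on $H^{(k)}$ is then $\chi(V_k)-\chi(V_{k-1})$.
Since $\fr k_\Psi$ kills $a_0$, multiplication by $\sigma_{a_0}$ is an injective map of $\fr k_\Psi$-modules, and this difference is $\chi(U)$ for
\[
U=V_k/\sigma_{a_0}V_{k-1}\,.
\]
Thus $H^{(k)}$ and $U$ have the same composition factors under $\Pi$.

The divisor of $\sigma_{a_0}$ is reduced and irreducible.
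In the exceptional cases this holds because $L$ generates the Picard group of $Z$.
For the quadric, its failure would mean that $a_0-t\cdot\mathrm{id}$ has rank at most $2$ for some $t$, whereas this rank is at least $N-3\geq3$.
Choose $a_1\in\fr a_\Psi^\perp$ not proportional to $a_0$.
It follows that the map
\[
\fr a_\Psi\to U\,,\qquad b\mapsto\sigma_b\,\sigma_{a_1}^{k-1}
\]
is injective.
By~\eqref{eq:relations}, its image is preserved by each $z_\alpha^2$ with $\alpha\in\Psi^+$, which acts on it as $b\mapsto\alpha(b)H_\alpha$.
We obtain a subrepresentation $R$ of $\Pi$ of dimension $2$.

Since $(\alpha,\alpha)=1/h$, the three operators $z_\alpha^2/\kappa$ on $\fr a_\Psi$ have eigenvalues $0$ and
\[
c=\frac1{h\kappa}=\frac2{h+4k-4}\in\Bigl(0,\frac15\Bigr)\,,
\]
and their sum is the scalar $3c/2$.
The group $\Pi$ is generated by three meridians whose product is the loop $e^{i\phi}b$, $0\le\phi\le2\pi$.
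In $R$, each meridian has eigenvalues $1$ and $e^{2\pi ic}$, and the product is the scalar $e^{3\pi ic}$.
An invariant line would force $(3-2n)c/2\in\Z$ for some $n\in\{0,1,2,3\}$, which is impossible.
Hence $R$ is irreducible, and it is a composition factor of $H^{(k)}$ under $\Pi$.

Suppose that the projective image of $R$ were finite.
The meridians have order at least $1/c>5$ in $\mathrm{PGL}_2(\Cx)$.
The image would then be cyclic or dihedral, with all three meridians in the cyclic part, and $R$ would be reducible.
Therefore the projective image of $R$ is infinite, and so is that of $H^{(k)}$.
\end{proof}

\section{Unitarity for intersections of two quadrics}
\label{sec:quadrics}

\subsection{The connection in coordinates}

For the pair $(\fr{sl}_N,\fr{so}_N)$, the variety $X_a\subset\PP^{N-1}$ is defined by
\[
q_0=\sum_ix_i^2=0\,,\qquad q_a=\sum_ia_ix_i^2=0\,.
\]
Nothing changes if the same constant is added to all the $a_i$, so we let $a$ range over the vectors in $\Cx^N$ with distinct entries.
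The space $H^0(X_a,\Oo(d))$ is the part of degree $d$ of $\Cx[x]/(q_0,q_a)$.
Put $\nu=d+N/2-2>0$.
Then $\kappa=\nu/N$, and for the root $a_i-a_j$ the element $z_\alpha^2$ acts as $-(x_i\partial_{x_j}-x_j\partial_{x_i})^2/4N$.
The connection is thus induced by
\[
D_i=\partial_{a_i}-\frac1\nu H_i\,,\qquad H_i=-\frac14\sum_{j\neq i}\frac{(x_i\partial_{x_j}-x_j\partial_{x_i})^2}{a_i-a_j}\,.
\]

Both the ideal and the operators respect the parity in each variable.
The bundle therefore splits into flat summands, labelled by the $\epsilon\in\{0,1\}^N$ with $d=|\epsilon|+2m$ for an integer $m\geq0$.
We fix one of them and set $\mu_i=\epsilon_i+1/2$.
For $t=(t_1,\dots,t_m)\in\Cx^m$, define
\begin{gather*}
u(s)=\sum_i\frac{x_i^2}{s-a_i}\,,\qquad\omega=x^\epsilon\prod_pu(t_p)\,,\qquad\omega_{i,p}=\frac{x^\epsilon x_i^2}{t_p-a_i}\prod_{q\neq p}u(t_q)\,,\\
\Phi=\prod_{i<j}(a_i-a_j)^{(4\mu_i\mu_j-1)/8\nu}\prod_{i,p}(t_p-a_i)^{\mu_i/\nu}\prod_{p<q}(t_p-t_q)^{2/\nu}\,.
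\end{gather*}
Up to scalars, the $D_i$ are the Knizhnik-Zamolodchikov operators for a tensor product of Verma modules of $\fr{sl}_2$.
The following is the corresponding identity of Schechtman and Varchenko~\cite{SV91}, verified in Appendix~\ref{sec:appendix}.

\begin{Lemma}
\label{lem:SV}
For every $i$ one has $D_i(\Phi\,\omega)=-\sum_p\partial_{t_p}(\Phi\,\omega_{i,p})$.
\end{Lemma}

\subsection{The invariant metric}

A vector $\varphi$ in the dual of our summand is a functional on polynomials which kills the ideal $(q_0,q_a)$.
For two such vectors we set
\begin{equation}
\label{eq:metric}
(\varphi,\varphi')_a=\int_{\Cx^m}|\Phi|^2\,\varphi(\omega)\,\overline{\varphi'(\omega)}\,,
\end{equation}
with respect to the Lebesgue measure.
Metrics of this form were proposed by Gaw\k{e}dzki for $\mathrm{SU}(2)$ conformal blocks in genus $0$~\cite{Gaw91}, where their convergence is a theorem of Ramadas~\cite{Ram09}.
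Our case is easier, because all the exponents involving $t$ are positive.

\begin{proof}[Proof of Theorem~\ref{thm:unitary}]
All estimates below are locally uniform in $a$.
Consider the functions of one variable
\[
e(s)=(1+|s|)^{2(m-1)/\nu}\prod_j|s-a_j|^{\mu_j/\nu}\,,\qquad r(s)=\frac1{(1+|s|)^2}\sum_j\frac1{|s-a_j|}\,.
\]
From $|t_p-t_q|\leq(1+|t_p|)(1+|t_q|)$ we get $|\Phi|\leq C\prod_pe(t_p)$.
Moreover $e(s)=O(|s|)$ at infinity, since $2(m-1)+\sum_j\mu_j=\nu$.
Next, $\varphi(\omega)$ is multilinear in the $u(t_p)$, and
\[
u(s)=\frac{q_0}s+\frac{q_a}{s^2}+O(s^{-3})\,.
\]
As $\varphi$ kills the ideal, it follows that $|\varphi(\omega)|\leq C\prod_pr(t_p)$.
The function $(er)^2$ is $O(|s-a_j|^{2\mu_j/\nu-2})$ near $a_j$ and $O(|s|^{-4})$ at infinity.
It is thus integrable, and~\eqref{eq:metric} converges absolutely.

If $(\varphi,\varphi)_a=0$, then $\varphi(\omega)$ vanishes identically.
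Taking residues at $t_p=a_{j_p}$ shows that $\varphi$ kills every monomial $x^\epsilon x_{j_1}^2\cdots x_{j_m}^2$, so $\varphi=0$.
Hence the form is positive definite.

Let now $\varphi$ and $\varphi'$ be parallel local sections of the dual bundle.
We must show that $(\varphi,\varphi')_a$ is constant, and by Hermitian symmetry it suffices to consider the holomorphic derivatives $\partial_{a_i}$.
Fix $i$, denote by $G$ the integrand of~\eqref{eq:metric}, and by $G_p$ the same expression with $\varphi(\omega_{i,p})$ in place of $\varphi(\omega)$.
Lemma~\ref{lem:SV} gives
\begin{equation}
\label{eq:divergence}
\partial_{a_i}G=-\sum_p\partial_{t_p}G_p\,.
\end{equation}
Away from the hyperplanes $t_p=a_j$, this also holds weakly across the diagonals $t_p=t_q$, because there $|\Phi|^2$ is continuous with locally integrable first derivatives.

Let $\eta$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
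For small $\delta>0$ put
\[
\chi_\delta(s)=\eta(\delta|s|)\prod_j\bigl(1-\eta(|s-a_j|/\delta)\bigr)\,,\qquad J_\delta(a)=\int_{\Cx^m}G\prod_p\chi_\delta(t_p)\,.
\]
Then $J_\delta\to(\varphi,\varphi')_a$ locally uniformly as $\delta\to0$.
Using~\eqref{eq:divergence} and integrating by parts, we find
\[
\partial_{a_i}J_\delta=\sum_p\int_{\Cx^m}\Bigl(G\,(\partial_{a_i}\chi_\delta)(t_p)+G_p\,(\partial_s\chi_\delta)(t_p)\Bigr)\prod_{q\neq p}\chi_\delta(t_q)\,.
\]
In the $p$-th term, the dependence on each $t_q$ with $q\neq p$ is dominated by the integrable function $(er)^2$.
The variable $t_p$ ranges over annuli of three kinds.
\begin{itemize}
\item Around $a_j$ with $j\neq i$, one has $\partial_{a_i}\chi_\delta=0$, and $\omega_{i,p}$ has no pole in $t_p$.
Thus $G_p=O(\delta^{2\mu_j/\nu-1})$.
Since $\partial_s\chi_\delta=O(\delta^{-1})$ and the area is $O(\delta^2)$, the contribution is $O(\delta^{2\mu_j/\nu})$.
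\item Around $a_i$, one has $\partial_{a_i}\chi_\delta=-\partial_s\chi_\delta$, so only $G_p-G$ occurs.
As $\omega_{i,p}-\omega$ has no pole at $t_p=a_i$, the same estimate gives $O(\delta^{2\mu_i/\nu})$.
\item Around infinity, $\partial_{a_i}\chi_\delta=0$ and $|G_p|$ is bounded by a multiple of $e^2r/|t_p|=O(\delta^2)$.
Since $\partial_s\chi_\delta=O(\delta)$ and the area is $O(\delta^{-2})$, the contribution is $O(\delta)$.
\end{itemize}
Therefore $\partial_{a_i}J_\delta\to0$ locally uniformly, and~\eqref{eq:metric} is parallel.
Declaring the different summands to be orthogonal and passing to the dual metric concludes the proof.
\end{proof}

\appendix

\section{Verification of the Schechtman-Varchenko identity}
\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:SV}]
Put $\xi_i=x_i^2$, $\partial_{ij}=\partial_{\xi_i}-\partial_{\xi_j}$ and $c_{ij}=(4\mu_i\mu_j-1)/8$.
On polynomials of the form $x^\epsilon F(\xi)$, the operator $\partial_{x_i}^2$ acts on $F$ as $4(\xi_i\partial_{\xi_i}^2+\mu_i\partial_{\xi_i})$, and $x_i\partial_{x_i}+1/2$ as $2\xi_i\partial_{\xi_i}+\mu_i$.
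Consequently, $H_i$ acts on $F$ as
\[
\sum_{j\neq i}\frac{c_{ij}+(\mu_j\xi_i-\mu_i\xi_j)\,\partial_{ij}-\xi_i\xi_j\,\partial_{ij}^2}{a_i-a_j}\,.
\]
The function $u(s)$ is linear in $\xi$, with $\partial_{ij}u(s)=(a_i-a_j)/\bigl((s-a_i)(s-a_j)\bigr)$.
The first-order part of $H_i$ therefore sends $u(s)$ to
\[
\frac{\xi_i}{s-a_i}\sum_j\frac{\mu_j}{s-a_j}-\frac{\mu_i}{s-a_i}\,u(s)\,.
\]
Using the identity
\[
\frac{a_i-a_j}{(s-a_j)(s'-a_j)}=\frac1{s-s'}\Bigl(\frac{s-a_i}{s-a_j}-\frac{s'-a_i}{s'-a_j}\Bigr)\,,
\]
one finds that the second-order part sends $u(s)u(s')$ to
\[
\frac2{s-s'}\,\frac{\xi_i\,u(s')}{s-a_i}+\frac2{s'-s}\,\frac{\xi_i\,u(s)}{s'-a_i}\,.
\]
Summing over the factors of $\omega$, and over pairs of them, we obtain
\[
\begin{split}
H_i\,\omega={}&\Bigl(\sum_{j\neq i}\frac{c_{ij}}{a_i-a_j}-\sum_p\frac{\mu_i}{t_p-a_i}\Bigr)\omega\\
&+\sum_p\Bigl(\sum_j\frac{\mu_j}{t_p-a_j}+\sum_{q\neq p}\frac2{t_p-t_q}\Bigr)\omega_{i,p}\,.
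\end{split}
\]
The two expressions in parentheses are $\nu\,\partial_{a_i}\log\Phi$ and $\nu\,\partial_{t_p}\log\Phi$.
Together with $\partial_{a_i}\omega=-\sum_p\partial_{t_p}\omega_{i,p}$, this is the claim.
\end{proof}

\end{document}
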